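\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{Volumes of Brownian convex hulls in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

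\begin{abstract}
We study the volume of the convex hull of a Brownian path in $\R^d$ as $d$ tends to infinity. We show that, divided by its mean, it converges in distribution and with all moments to a log-normal variable whose logarithm has variance $\frac12\log\frac{3\pi}{16-3\pi}$. We deduce this from a limit theorem for Gaussian images of general convex bodies, which also covers Gaussian polytopes spanned by a number of points proportional to the dimension.
\end{abstract}

\maketitle

\section{Introduction}

The mean size of the convex hull of a random path is well understood in every dimension. Barndorff-Nielsen and Baxter \cite{BNB} and Vysotsky and Zaporozhets \cite{VZ} expressed it, for random walks, through determinants of independent increments. For the convex hull $K_d$ of a standard Brownian motion in $\R^d$ run up to time one, Eldan \cite{Eldan} proved that
\[
\E\Vol_d(K_d)=\frac{(\pi/2)^{d/2}}{\Gamma(1+d/2)^2},
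\]
see also \cite{GV,KZ}. Recent work treats expected mixed volumes \cite{BZ}, absorption probabilities \cite{Kab}, and bounds for geometric functionals in high dimension \cite{PS}. Much less is known about fluctuations. Wade and Xu \cite{WX} studied variances in the plane. Cygan, Sandri\'c and \v{S}ebek \cite{CSS} showed, in fixed dimension, that the rescaled variances for random walks converge to those of the limit hull. The higher moments of $\Vol_d(K_d)$, and with them the question whether the volume concentrates around its mean for large $d$, were left open in \cite{Eldan}. We are not aware of any later answer.

In this article, we settle this question. The volume does not concentrate, but its relative fluctuations remain of constant order and are asymptotically log-normal. In particular,
\[
\lim_{d\to\infty}\frac{\Var(\Vol_d(K_d))}{(\E\Vol_d(K_d))^2}=\sqrt{\frac{3\pi}{16-3\pi}}-1\approx0.197,
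\]
see Theorem \ref{BM}. The same holds for the surface area.

The hull of a Gaussian random walk is the image of a fixed simplex under a Gaussian matrix, and the main part of the article concerns the image of an arbitrary convex body. We prove that the limit law of its volume depends on the body through a single number $\kappa\in[0,1]$. If $\kappa<1$, the law is log-normal with parameter $\sigma^2=-\frac12\log(1-\kappa)$, see Theorem \ref{Main}. For ellipsoids the volume is the square root of a sample covariance determinant, and the result belongs to the theory of Bai and Silverstein \cite{BS}. Limit theorems in growing dimension are also known for random simplices and related bodies whose volume is a determinant \cite{AG,GKT}. For Gaussian polytopes \cite{BV} and projections of the cube \cite{PPZ}, the central limit theorems we know keep the dimension of the image fixed. Concentration inequalities for the volume radius of random projections can be found in \cite{PPV}.

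Our starting point is the scheme used in \cite{CSS}. There a Brownian hull is approximated by hulls of Gaussian walks, the mean volume is written as a sum of Gaussian determinants, and the sum becomes a Dirichlet integral. Kubota's formula and uniform integrability then carry results from volumes to other functionals. We apply such mean-value formulas \emph{conditionally}, revealing the coordinates of the path one at a time, as is customary for random determinants \cite{NV}. The main new fact is that the conditional variances satisfy, for every convex body, approximately the same recursion as for a rectangular determinant. To prove it we use Hadwiger's representation of intrinsic volumes \cite{Had}. A variance bound for this representation was exploited in \cite{LMNPT}, and the Hessian of a convex potential appears as a Stein kernel in \cite{Fathi}. We use variants of both ideas. The recursion gives no control over the last few coordinates, which we handle with Kubota's formula.

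The rest of this section fixes notation and collects tools. Section \ref{sec:Means} describes the effect of revealing one coordinate. Section \ref{sec:Var} contains the variance and moment estimates, and Section \ref{sec:Conv} the limit theorems.

\subsection*{Gaussian images of convex bodies}
We write $\|\cdot\|$ for the Euclidean (Hilbert--Schmidt) norm of vectors, matrices, tensors and linear maps between matrices, and $\|X\|_p=(\E\|X\|^p)^{1/p}$. Constants $C$ are absolute and constants $C_p$ depend only on $p$, unless stated otherwise. The letters $g,g_1,g_2,\dots$ denote independent standard Gaussian vectors in $\R^N$, and $h(x)=xx^{\top}-I$.

Let $T\subset\R^N$ be a compact convex set of dimension at least $d$, and let $G$ be the matrix with rows $g_1,\dots,g_d$. We put
\begin{equation}\label{kappa}
\V=\Vol_d(GT),\qquad Q(T,d)=d\,\frac{\E[\V\,h(g_1)]}{\E\V},\qquad \kappa(T,d)=\frac{\|Q(T,d)\|^2}{d}.
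\end{equation}
These quantities, and all moments of $\V$, are continuous in $T$ for the Hausdorff distance.

For a face $\Phi$ of a polytope, let $L_\Phi$ be the linear space parallel to it, $P_\Phi$ the orthogonal projection onto $L_\Phi$, and $N(\Phi)\subset L_\Phi^\perp$ its normal cone. The external angle $\gamma(\Phi)$ is the standard Gaussian measure of $N(\Phi)$ in $L_\Phi^\perp$. The $m$-th intrinsic volume of the polytope is $V_m=\sum_{\dim\Phi=m}\Vol_m(\Phi)\gamma(\Phi)$. We shall see in Proposition \ref{Wick} that, for a polytope $T$,
\begin{equation}\label{Qfaces}
Q(T,d)=\sum_{\dim\Phi=d}\frac{\Vol_d(\Phi)\gamma(\Phi)}{V_d(T)}\,P_\Phi .
\end{equation}
Thus $0\preceq Q\preceq I$, $\tr Q=d$ and $0<\kappa\le1$. The number $\kappa$ is the mean overlap $d^{-1}\tr(P_\Phi P_{\Phi'})$ of two independent faces drawn with these weights.

\subsection*{Geometric tools}
The modulus of a $d\times d$ standard Gaussian determinant is distributed as a product of independent variables $\chi_1,\dots,\chi_d$, see \cite[Section 3.2]{Muir}. Its mean is $b_d=c_1\cdots c_d$, where $c_j=\E\chi_j$ satisfies $c_j^2\ge j-\frac12$. We use Tsirelson's Gaussian form of Kubota's formula \cite{Tsi} and Hadwiger's formula \cite{Had} for a convex body $K\subset\R^n$:
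\begin{equation}\label{TH}
\E\Vol_d(GT)=b_dV_d(T),\qquad
\int_{\R^n}e^{-\mathrm{dist}(y,K)^2/2}\,dy=\sum_{j=0}^n(2\pi)^{(n-j)/2}V_j(K).
\end{equation}
We also need the general Brunn--Minkowski theorem \cite[Theorem 7.4.5]{Sch}: for $1\le j\le N$, the $j$-th root of the mixed volume $V(T[N-j],K[j])$ is a concave function of $K$ under Minkowski addition.

\subsection*{Wiener chaos}
For a square-integrable function $\phi$ of Gaussian vectors, $\phi^{(q)}$ denotes its component in the $q$-th Wiener chaos, and $\phi^{(\ge q)}=\sum_{j\ge q}\phi^{(j)}$, see \cite{Janson}. Let $h_4$ be the fourth Hermite tensor. If $\phi$ is a scalar function of $g$ and $\mathcal D$ is a linear map on symmetric matrices, then $\phi^{(2)}=\frac12\langle\E[\phi h],h\rangle$ and
\begin{equation}\label{iso}
\|\E[\phi h]\|^2=2\|\phi^{(2)}\|_2^2,\quad \|\E[\phi h_4]\|^2=24\|\phi^{(4)}\|_2^2,\quad \|\mathcal D[h(g)]\|_2^2=2\|\mathcal D\|^2 .
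\end{equation}
For the Gaussian Poincar\'e and concentration inequalities and the Efron--Stein inequality we refer to \cite{BLM}.

\begin{lemma}\label{Inv}
Let $\ell\in\{1,2\}$, $r\ge\ell$ and $q\in\{2,4,6\}$. Let $\Psi(g_1,\dots,g_r)$ be square-integrable and invariant under left multiplication of the matrix of rows by $\mathrm O(r)$. Then
\[
\big\|\E[\Psi\mid g_1,\dots,g_\ell]^{(\ge q)}\big\|_2\le Cr^{-q/4}\|\Psi\|_2 .
\]
\end{lemma}

\begin{proof}
Identify $\Psi^{(j)}$ isometrically with a tensor $\psi\in(\R^r)^{\otimes j}\otimes(\R^N)^{\otimes j}$. Conditional expectation acts on $\psi$ as $P^{\otimes j}\otimes I$, where $P$ projects onto the first $\ell$ coordinates of $\R^r$. By invariance, $\|(P^{\otimes j}\otimes I)\psi\|^2$ is unchanged if $P$ is replaced by a uniformly random projection $\Pi$ of rank $\ell$. For $j\ge q$ we have $\Pi^{\otimes j}\preceq\Pi^{\otimes q}\otimes I$, so this quantity is at most $\|\E\Pi^{\otimes q}\|\,\|\psi\|^2$. If $\Pi'$ is an independent copy of $\Pi$, then
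\[
\|\E\Pi^{\otimes q}\|^2=\E\big[(\tr\Pi\Pi')^q\big]\le Cr^{-q},
\]
since $\tr\Pi\Pi'$ is a sum of $\ell^2$ squared scalar products of independent uniform unit vectors. It remains to sum over $j\ge q$.
\end{proof}

\section{Conditional means}\label{sec:Means}

In this section, $T$ is a polytope. For a matrix $X$ with rows $x_1,\dots,x_j\in\R^N$ we write $\mathcal V(X)=\mathcal V(x_1,\dots,x_j)=\Vol_j(XT)$. Clearly $\mathcal V(AX)=|\det A|\,\mathcal V(X)$. Moreover, $\mathcal V$ is a seminorm in each row. Indeed, it is the integral over $y\in\R^{j-1}$ of the width, measured by $x_j$, of the section $\{t\in T:\langle x_i,t\rangle=y_i,\ i<j\}$.

We call a function $F$ \emph{admissible of order $m$} if
\[
F(x_1,\dots,x_m)=c\,\mathcal V(a_1,\dots,a_k,x_1,\dots,x_m)
\]
for some $k\ge0$, fixed vectors $a_i$, and a constant $c$ such that $\E F(g_1,\dots,g_m)=1$. Such a function has both properties above and is positive almost everywhere. For $r\le m$ we set
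\[
F_r(x_1,\dots,x_r)=\E F(x_1,\dots,x_r,g_{r+1},\dots,g_m).
\]
If $F_1(x)>0$, then $F(x,\cdot)/F_1(x)$ is admissible of order $m-1$. All estimates below are uniform in $T$, $N$, $k$ and the $a_i$.

\begin{lemma}\label{Lip}
Let $F$ be admissible of order $m$. Then $F_1$ is a seminorm with $F_1(x)\le\sqrt{2/m}\,\|x\|$. Moreover,
\[
\|F_1-1\|_p\le C_pm^{-1/2},\qquad \Prob(F_1<\tfrac12)\le2e^{-m/16},\qquad \|F_r\|_2\le C\quad\text{for }r\le\lceil m/2\rceil .
\]
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and write $g_i=\zeta_ie+g_i^\perp$ with $g_i^\perp\perp e$. Mix the rows by an orthogonal matrix which takes $\zeta$ to $(\|\zeta\|,0,\dots,0)$. This changes neither $F$ nor the joint law of the $g_i^\perp$, which are independent of $\zeta$. Jensen's inequality in $g_1^\perp$ gives
\[
1=\E F(\|\zeta\|e+g_1^\perp,g_2^\perp,\dots,g_m^\perp)\ge c_m\,\E F(e,g_2^\perp,\dots,g_m^\perp)=c_mF_1(e).
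\]
In the last step we added multiples of the first row to the others. As $c_m^2\ge m/2$, the first claim follows. The next two follow from Gaussian concentration. By the Poincar\'e inequality, $\E F_1^2\le1+2/m$. Applying this to one row after another, we get $\E F_r^2\le\prod_{j=m-r+1}^m(1+2/j)\le e^2$.
\end{proof}

We now introduce the low-order Hermite coefficients of $F$. For a symmetric matrix $B$, put
\begin{align*}
H&=\E[F\,h(g_1)],& Y(x)&=\E[F_2(x,g)h(g)],\\
\mathcal K&=\E[F\,h_4(g_1)],& \cH[B]&=\E[F\,\langle B,h(g_1)\rangle h(g_2)].
\end{align*}
Since $F$ is even in each row,
\begin{equation}\label{chaos}
F_1(g)=1+\tfrac12\langle H,h(g)\rangle+F_1^{(\ge4)},\qquad Y(g)=H+\tfrac12\cH[h(g)]+Y^{(\ge4)} .
\end{equation}
The matrix $H$ associated with $F(x,\cdot)/F_1(x)$ is $Y(x)/F_1(x)$.

\begin{lemma}\label{High}
For $m\ge4$ we have
\[
\|F_1^{(\ge4)}\|_2+\|\mathcal K\|+\|\cH\|\le\frac Cm,\qquad \|Y^{(\ge4)}\|_2\le\frac C{m^{3/2}},\qquad \|Y(g)-H\|_p\le\frac{C_p}m .
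\]
\end{lemma}

\begin{proof}
Let $r=\lceil m/2\rceil$. Lemmas \ref{Inv} and \ref{Lip}, applied to $F_r$, give
\[
\|F_1^{(\ge4)}\|_2+\|F_2^{(\ge4)}\|_2\le C/m,\qquad \|F_2^{(\ge6)}\|_2\le Cm^{-3/2}.
\]
By \eqref{iso}, $\|Y-H\|_2^2\le2\|F_2^{(\ge4)}\|_2^2$ and $\|Y^{(\ge4)}\|_2^2\le2\|F_2^{(\ge6)}\|_2^2$. Together with \eqref{iso} and \eqref{chaos}, this proves everything except the last estimate for $p>2$.

For that estimate it suffices, by Gaussian concentration, to show that $Y$ is $C/m$-Lipschitz. The function $\Psi=F_r(x,\cdot)-F_r(x',\cdot)$ of $r-1$ rows is orthogonally invariant, and $|\Psi|\le F_r(x-x',\cdot)$. Using Lemma \ref{Lip} in orders $m-1$ and $m$, we obtain
\[
\|\Psi\|_2\le CF_1(x-x')\le Cm^{-1/2}\|x-x'\|.
\]
Lemma \ref{Inv} with $\ell=1$ and $q=2$ now yields $\|Y(x)-Y(x')\|\le C\|x-x'\|/m$.
\end{proof}

\subsection{Factorization of the fourth coefficient}
The next result shows that, to leading order, $\cH$ is determined by $H$. It is the only place where the Brunn--Minkowski theory is used.

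\begin{proposition}\label{Wick}
Let $F$ be admissible of order $m$. Then $mH$ is an average of orthogonal projections of rank $m$, and for $k=0$ it is given by \eqref{Qfaces} with $d=m$. If $m\ge4$, then
\begin{equation}\label{eqWick}
\cH[B]=\langle H,B\rangle H-2HBH+\mathcal D[B],\qquad \|\mathcal D\|\le Cm^{-3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W=\{a_1,\dots,a_k\}^\perp$ and $n=\dim W$. The function $F$ depends on its rows only through their projections onto $W$, so all matrices below act on $W$. For $z\in W^\perp$ let $T_z=(T-z)\cap W$. We shall expand
\[
f(\Sigma)=\E F(\Sigma^{1/2}g_1,\dots,\Sigma^{1/2}g_m)
\]
around $\Sigma=I$ in two ways. By Fubini's theorem and \eqref{TH}, $f(\Sigma)$ is a constant multiple of $\int V_m(\Sigma^{1/2}T_z)\,dz$.

\emph{Step 1: a measure on faces.} Let $S$ be positive definite. For a face $\Phi$ of $T_z$, let $S_\Phi$ be the compression of $S$ to $W\cap L_\Phi^\perp$, and let $J=S_\Phi^{-1}$, extended by zero on $L_\Phi$. Normal cones are taken in $W$. Define
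\[
Z_S(\phi)=\int_{W^\perp}\sum_{\dim\Phi=m}\Vol_m(\Phi)\det(S_\Phi)\int_{N(\Phi)}\phi(J,u)\,e^{-\langle Su,u\rangle/2}\,du\,dz ,
\]
and put $Z(S)=Z_S(1)$ and $\bE_S\phi=Z_S(\phi)/Z(S)$. Only finitely many pairs $(L_\Phi,N(\Phi))$ occur, so these quantities are smooth in $S$ for polynomial $\phi$.

For $\rho>0$ and $T_z\ne\emptyset$, consider
\[
U(y)=\tfrac12\min_{x\in\rho T_z}\langle S^{-1}(y-x),y-x\rangle,\qquad y\in W.
\]
Its gradient $u=\nabla U$ is Lipschitz. If $x$ is the minimizer, then $y=x+Su$, the vector $u$ is normal to $\rho T_z$ at $x$, and $U=\frac12\langle Su,u\rangle$. On the region where $x$ lies in the relative interior of $\rho\Phi$, we have $\nabla u=S_\Phi^{-1}$ almost everywhere, and the map $(x,u)\mapsto y$ has Jacobian $\det S_\Phi$. Hence $Z_S(\phi)$ is the coefficient of $\rho^m$ in the polynomial $\iint\phi(\nabla u,u)e^{-U}dy\,dz$.

This has two consequences. First, integrating by parts in $y$ and comparing coefficients, we get
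\begin{equation}\label{IBP}
\bE_S[u\,\psi(u)]=\bE_S[J\,\nabla\psi(u)]
\end{equation}
for every polynomial $\psi$. In particular, $\bE_S[uu^\top]=\bE_SJ$. Second, the substitution $y=S^{1/2}y'$ and \eqref{TH} give
\begin{equation}\label{Zf}
Z(S)=(2\pi)^{(n-m)/2}\det(S)^{1/2}\int V_m(S^{-1/2}T_z)\,dz=\mathrm{const}\cdot\det(S)^{1/2}f(S^{-1}).
\end{equation}

\emph{Step 2: concavity.} Let $\mathcal E_S\subset W$ be the image of the unit ball of $W$ under $S^{1/2}$. Apply Steiner's formula to the sections $T_z+t\mathcal E_S$ of $T+t\mathcal E_S$ and integrate over $z$. By \eqref{Zf}, the coefficient of $t^{n-m}$ shows that $Z(S)$ is a constant multiple of the mixed volume $V(T[k+m],\mathcal E_S[n-m])$. The support function $\langle Su,u\rangle^{1/2}$ of $\mathcal E_S$ is concave in $S$. Monotonicity of mixed volumes and the general Brunn--Minkowski theorem therefore imply that $\log Z$ is concave. (If $n=m$, it is constant.)

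\emph{Step 3: derivatives.} Write $\bE=\bE_I$, with variances and covariances in this step taken under $\bE$. For $S=I$ we have $J=I-P_\Phi$. Put $\bar J=\bE J$ and $Q=I-\bar J=\bE P_\Phi$. For symmetric $A$, let
\[
a=\tr(JA),\qquad b=\langle Au,u\rangle,\qquad \Theta=\bE\langle JAu,Au\rangle .
\]
Along $S=I+tA$, the logarithmic derivative of the weight $\det(S_\Phi)e^{-\langle Su,u\rangle/2}$ is $a-b/2$. By \eqref{IBP}, $\bE_Sa=\bE_Sb$, so $\frac{d}{dt}\log Z=\frac12\bE_Sb$. The second derivative at $t=0$ is thus $\frac12\Cov(b,a-b/2)$. Another application of \eqref{IBP} gives $\bE b^2=\bE[ab]+2\Theta$, that is, $\Var b=\Cov(a,b)+2\Theta$. Consequently,
\begin{equation}\label{second}
\frac{d^2}{dt^2}\Big|_{t=0}\log Z(I+tA)=\tfrac14\Var b-\Theta=\tfrac14\Cov(a,b)-\tfrac12\Theta .
\end{equation}
By Step 2 this is non-positive, whence
\begin{equation}\label{Varb}
\Var b\le4\Theta\le4\,\bE\|Au\|^2=4\tr(A\bar JA)\le4\|A\|^2 .
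\end{equation}

Let $\mathcal C_{ijkl}=\Cov(J_{ij},u_ku_l)$. For fixed $i,j$, take $A=(\mathcal C_{ijkl})_{k,l}$ in \eqref{Varb}. Then $\|A\|^2=\Cov(J_{ij},b)\le2\|A\|(\Var J_{ij})^{1/2}$. Summing over $i,j$, we find
\[
\|\mathcal C\|^2\le4\sum_{i,j}\Var J_{ij}\le4\,\bE\|P_\Phi\|^2=4m .
\]
Furthermore,
\[
\Cov(a,b)=\sum\mathcal C_{ijkl}A_{ij}A_{kl},\qquad \Theta=\tr(\bar JA\bar JA)+\sum\mathcal C_{ijkl}A_{ik}A_{jl}.
\]
It follows from \eqref{second} that
\[
\log\frac{Z(I+A)}{Z(I)}=\tfrac12\langle\bar J,A\rangle-\tfrac14\tr(\bar JA\bar JA)+\mathcal R(A)+O(\|A\|^3),
\]
where $\mathcal R$ is a quadratic form of Hilbert--Schmidt norm at most $\frac38\|\mathcal C\|\le\sqrt m$. Subtract $\frac12\log\det(I+A)$ and use \eqref{Zf} and $\bar J=I-Q$. The result is
\[
\log f\big((I+A)^{-1}\big)=-\tfrac12\langle Q,A-A^2\rangle-\tfrac14\tr(QAQA)+\mathcal R(A)+O(\|A\|^3).
\]
Writing $(I+A)^{-1}=I+B$ and exponentiating, we arrive at
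\begin{equation}\label{exp1}
f(I+B)=1+\tfrac12\langle Q,B\rangle+\tfrac18\big(\langle Q,B\rangle^2-2\tr(QBQB)\big)+\mathcal R(B)+O(\|B\|^3).
\end{equation}

\emph{Step 4: comparison.} The density of $\mathrm N(0,I+B)$ with respect to $\mathrm N(0,I)$ is $1+\frac12\langle B,h\rangle+\frac18\langle B\otimes B,h_4\rangle+O(\|B\|^3)$ in $L^2$. Multiplying $m$ such factors, we obtain
\begin{equation}\label{exp2}
f(I+B)=1+\frac m2\langle H,B\rangle+\frac{m(m-1)}8\langle\cH[B],B\rangle+\frac m8\langle\mathcal K,B\otimes B\rangle+O(\|B\|^3).
\end{equation}
The linear terms of \eqref{exp1} and \eqref{exp2} give $mH=Q=\bE P_\Phi$. For $k=0$ this is \eqref{Qfaces}. The map $\cH$ is self-adjoint, so the quadratic terms give \eqref{eqWick} with
\[
m^2\|\mathcal D\|\le8\sqrt m+m\|\cH\|+m\|\mathcal K\|\le C\sqrt m,
\]
by Lemma \ref{High}.
\end{proof}

\subsection{Revealing one coordinate}
Let $s=\|H\|^2$. By Proposition \ref{Wick},
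\begin{equation}\label{Hbound}
0\preceq H\preceq I/m,\qquad \tr H=1,\qquad s\le1/m .
\end{equation}

\begin{proposition}\label{Step}
Let $F$ be admissible of order $m$ and let $\xi=F_1(g)$. Then
\begin{equation}\label{varxi}
|\Var\xi-s/2|\le Cm^{-2}.
\end{equation}
If $m\ge4$ and $s'=\|Y(g)/\xi\|^2$, then $\eta=s'-s-s^2$ satisfies
\[
|\E\eta|\le Cm^{-5/2},\qquad \|\eta\|_2\le Cm^{-2},\qquad \|\eta\|_p\le C_pm^{-3/2}.
\]
\end{proposition}

\begin{proof}
For $m\ge4$, \eqref{varxi} follows from \eqref{iso}, \eqref{chaos} and Lemma \ref{High}. For $m\le3$ it follows from Lemma \ref{Lip} and \eqref{Hbound}.

Put $\Delta=Y(g)-\xi H$ and $\alpha=\langle H,\Delta\rangle$. Both have mean zero, and
\[
s'-s=2\alpha/\xi+\|\Delta\|^2/\xi^2 .
\]
Lemmas \ref{Lip} and \ref{High} give $\|\Delta\|_p\le C_p/m$, and so $\|\alpha\|_p\le C_pm^{-3/2}$. By \eqref{chaos} and \eqref{eqWick},
\[
\Delta=-Hh(g)H+\mathcal E,\qquad \mathcal E=\tfrac12\mathcal D[h(g)]+Y^{(\ge4)}-F_1^{(\ge4)}H,\qquad \|\mathcal E\|_2\le Cm^{-3/2}.
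\]
We have $\E\|Hh(g)H\|^2=s^2+\tr H^4$ and $\tr H^4\le m^{-3}$. Therefore
\[
\E\|\Delta\|^2=s^2+O(m^{-5/2}),\qquad \|\alpha\|_2\le\sqrt2\,\|H^3\|+\|H\|\,\|\mathcal E\|_2\le Cm^{-2}.
\]
Write $s'-s=2\alpha+\|\Delta\|^2+\beta$. By \eqref{Hbound} we always have $|s'-s|\le1$. Treating the events $\xi\ge\frac12$ and $\xi<\frac12$ separately, we get
\[
|\beta|\le C\big(|\alpha|+\|\Delta\|^2\big)|\xi-1|+\mathbf 1_{\{\xi<1/2\}} .
\]
H\"older's inequality and Lemma \ref{Lip} give $\E|\beta|\le Cm^{-5/2}$ and $\|\beta\|_p\le C_pm^{-2}$. All three claims follow.
\end{proof}

\section{Variance asymptotics}\label{sec:Var}

Let $T$ be a polytope and write $\kappa=\kappa(T,d)$. We index the filtration by the number of rows not yet revealed:
\[
\cG_m=\sigma(g_1,\dots,g_{d-m}),\qquad M_m=\frac{\E[\V\mid\cG_m]}{\E\V},\qquad \xi_m=\frac{M_{m-1}}{M_m}.
\]
Thus $M_d=1$ and $M_0=\V/\E\V$. Given $\cG_m$, the normalized volume is an admissible function of the last $m$ rows. Let $s_m$ be the corresponding value of $s$, so that $s_d=\kappa/d$. Proposition \ref{Step} suggests comparing $s_m$ with
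\[
\bar s_m=\frac{\kappa}{(1-\kappa)d+\kappa m},
\]
which satisfies $\bar s_d=s_d$ and $\bar s_{m-1}-\bar s_m=\bar s_{m-1}\bar s_m$. Whenever we assume that $\kappa\le1-\delta$, constants may also depend on $\delta>0$.

\begin{proposition}\label{ODE}
Assume that $\kappa\le1-\delta$. There is a random integer $\tau\ge1$, with $\E\tau^p\le C_p$ for all $p\ge1$, such that
\[
\sum_{j=m}^d|s_j-\bar s_j|\le Cm^{-1/4}\qquad\text{for all }m\ge\tau .
\]
\end{proposition}

\begin{proof}
For $m\ge4$ put $\Lambda_m=\sum_{j=m+1}^d\eta_j$, where $\eta_j=s_{j-1}-s_j-s_j^2$. Proposition \ref{Step} applies to $\eta_j$ conditionally on $\cG_j$. We subtract the conditional means and use Burkholder's form of Rosenthal's inequality \cite[Theorem 2.11]{HH}. For $p\ge2$ this gives
\[
\|\Lambda_m\|_p\le C_p\Big(\sum_{j>m}j^{-5/2}+\Big(\sum_{j>m}j^{-4}\Big)^{1/2}+\Big(\sum_{j>m}j^{-3p/2}\Big)^{1/p}\Big)\le C_pm^{-3/2+1/p}.
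\]
Hence $\Prob(|\Lambda_m|>m^{-5/4})\le C_pm^{1-p/4}$. Let $m_1=m_1(\delta)\ge4$ be a constant chosen below. Define $\tau$ as the least $m\ge m_1$ such that $|\Lambda_j|\le j^{-5/4}$ whenever $m\le j\le d$. As $p$ is arbitrary, a union bound shows that all moments of $\tau$ are bounded.

Let $e_j=|s_j-\bar s_j|$ and $E_i=\sum_{j=i}^de_j$. Since $\bar s_j\le1/(\delta d)$, we have $\bar s_i=\bar s_d+\sum_{j>i}\bar s_j^2+O(d^{-2})$. For $\tau\le i\le d$ it follows that
\[
e_i\le Ci^{-5/4}+\frac2{\delta d}E_{i+1}+\sum_{j>i}e_j^2 .
\]
We show by downward induction that $e_m\le m^{-9/8}$ for $\tau\le m\le d$. Suppose that this holds for all larger indices. For $i\ge m$ the last sum is then at most $i^{-5/4}$, so
\[
E_i\le\Big(1+\frac2{\delta d}\Big)E_{i+1}+Ci^{-5/4}.
\]
Iteration gives $E_i\le Ce^{2/\delta}\sum_{j\ge i}j^{-5/4}\le Ci^{-1/4}$, and therefore $e_m\le Cm^{-5/4}$. The constants do not depend on $m_1$, so the induction closes if $m_1$ is large enough. The bound on $E_m$ is the assertion.
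\end{proof}

\begin{theorem}\label{Mom}
For every convex body $T$ of dimension at least $d$,
\[
\E\V^2\le C\sqrt d\,(\E\V)^2 .
\]
If $\kappa(T,d)\le1-\delta$, then $\|\V\|_p\le C_p\,\E\V$ for every $p\ge1$.
\end{theorem}

\begin{proof}
By continuity we may assume that $T$ is a polytope. From \eqref{Hbound} and \eqref{varxi} we get $\E[\xi_m^2\mid\cG_m]\le1+\frac1{2m}+Cm^{-2}$, which proves the first claim.

Let $p\ge2$. For $x\ge-1$ we have $(1+x)^{2p}\le1+2px+C_p(x^2+|x|^{2p})$. By Lemma \ref{Lip} and \eqref{varxi},
\[
\E[\xi_m^{2p}\mid\cG_m]\le\exp\big(C_p(s_m+m^{-2})\big).
\]
Proposition \ref{ODE} for $m\ge\tau$, and \eqref{Hbound} for $m<\tau$, yield $\sum_ms_m\le C+\log\tau$. Thus $R=\prod_{m=1}^d\E[\xi_m^{2p}\mid\cG_m]$ is at most $C_p\tau^{C_p}$. Successive conditioning shows that $\E[M_0^{2p}/R]=1$. By the Cauchy--Schwarz inequality, $\E M_0^p\le(\E R)^{1/2}\le C_p$.
\end{proof}

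\begin{remark}
The order $\sqrt d$ is attained when $\dim T=d$. In that case $\kappa=1$ and $\V$ is a multiple of the modulus of a Gaussian determinant.
\end{remark}

\subsection{The last coordinates}
Proposition \ref{ODE} does not show that the factors $\xi_m$ with bounded $m$ are close to one. To prove this, we view $GT$ as a projection of a body in $\R^{d+1}$. Let $\widetilde G$ be the matrix with rows $g_1,\dots,g_{d+1}$. Recall that $V_d(\widetilde GT)$ is half the surface area of $\widetilde GT$.

\begin{proposition}\label{Last}
Let $T$ be a polytope with $\kappa\le1-\delta$. Then
\[
\Big\|M_0-\frac{V_d(\widetilde GT)}{\E V_d(\widetilde GT)}\Big\|_2^2\le Cd^{-3/8},\qquad \|M_0-M_m\|_2^2\le Cm\,d^{-3/8}.
\]
\end{proposition}

\begin{proof}
Since $\kappa<1$, we have $\dim T>d$. Let $\sigma_i$ and $n_i$ be the areas and outer unit normals of the facets of $K=\widetilde GT$. By Cauchy's formula, the projection of $K$ along a unit vector $\theta$ has volume
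\[
\varphi(\theta)=\tfrac12\sum_i\sigma_i|\langle\theta,n_i\rangle| .
\]
Let $\bar\varphi$ and $v$ be the mean and variance of $\varphi$ on the unit sphere. By Kubota's formula, $\bar\varphi$ is a constant multiple of $V_d(K)$. Since $\V=\varphi(e_{d+1})$ and the law of $K$ is rotation invariant,
\begin{equation}\label{rot}
\E\bar\varphi=\E\V,\qquad \E(\V-\bar\varphi)^2=\E v .
\end{equation}
Let $\zeta$ be a standard Gaussian vector in $\R^{d+1}$. The Hermite expansion of the even function $|x|$ shows that $\Cov(|\langle\zeta,n\rangle|,|\langle\zeta,n'\rangle|)\le\langle n,n'\rangle^2$ for unit vectors $n,n'$. For fixed $K$, homogeneity then gives
\begin{equation}\label{vbound}
(d+1)v\le\Var\varphi(\zeta)\le\tfrac14\sum_{i,j}\sigma_i\sigma_j|\langle n_i,n_j\rangle|=\tfrac12\sum_i\sigma_i\varphi(n_i).
\end{equation}

We compute the mean of the last sum face by face. Almost surely, every facet of $K$ is the image of a $d$-face of $T$. Fix such a face $\Phi$ and write $L=L_\Phi$. Choose $O$ uniformly among the orthogonal matrices which map $\widetilde GL$ onto $\R^d\times\{0\}$. Let $G'$ consist of the first $d$ rows of $O\widetilde G$, let $u$ be its last row, and let $n=O^\top e_{d+1}$. Then $n$ is either unit normal of $\widetilde GL$ with equal probability. The set $\widetilde G\Phi$ is a facet with outer normal $n$ exactly when $u\in N(\Phi)$, up to a null event. Its area is $\Vol_d(\Phi)|\det G'|_L|$, and $\varphi(n)=\Vol_d(G'T)$.

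The matrix $O$ is independent of the restriction of $\widetilde G$ to $L^\perp$. Hence $u$ and the rows of $G'|_{L^\perp}$ are independent standard Gaussian vectors in $L^\perp$, independent of $G'|_L$. The law of $G'|_L$ is invariant under left multiplication by $\mathrm O(d)$, and its Gram matrix is Wishart with $d+1$ degrees of freedom. Comparing Wishart densities \cite[Theorem 3.2.1]{Muir}, we see that the law of $G'$ has density $|\det G|_L|/b_d$ with respect to that of $G$. With $D_\Phi=(\det G|_{L_\Phi})^2/d!$ we obtain
\begin{align*}
\E\sum_i\sigma_i\varphi(n_i)&=\frac{2\,d!}{b_d}\sum_{\dim\Phi=d}\Vol_d(\Phi)\gamma(\Phi)\,\E[D_\Phi\V]\\
&\le\frac{2\,d!}{b_d^2}\;\E\V\;\max_\Phi\E[D_\Phi\V],
\end{align*}
where we used \eqref{TH}.

Here $d!/b_d^2\le\prod_{j\le d}j/(j-\frac12)\le2\sqrt d$. Also, $\E D_\Phi=1$ and $\E D_\Phi^2=(d+1)(d+2)/2\le4d^2$. Interpolation gives $\|D_\Phi\|_{16/15}\le(2d)^{1/8}$. By H\"older's inequality and Theorem \ref{Mom} with $p=16$, we have $\E[D_\Phi\V]\le Cd^{1/8}\,\E\V$. Inserting this in \eqref{vbound}, we conclude that $\E v\le Cd^{-3/8}(\E\V)^2$. In view of \eqref{rot}, this is the first claim.

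Replacing $g_d$ by $g_{d+1}$ turns $\V$ into $\V'=\varphi(e_d)$, and \eqref{rot} holds for $\V'$ as well. Thus $\E(\V-\V')^2\le4\,\E v$. The second claim follows from the Efron--Stein inequality for the last $m$ rows, applied conditionally on $\cG_m$.
\end{proof}

\section{Convergence of volumes}\label{sec:Conv}

We can now prove the general limit theorem. We denote by $\mathcal N$ a standard normal variable.

\begin{theorem}\label{Main}
Let $T_d\subset\R^{N(d)}$ be convex bodies with $\dim T_d\ge d$ and $\kappa(T_d,d)\to\kappa<1$. Put $\sigma^2=-\frac12\log(1-\kappa)$. Then
\begin{equation}\label{limit}
\frac{\Vol_d(GT_d)}{\E\Vol_d(GT_d)}\xrightarrow[d\to\infty]{\mathcal D}\exp\big(\sigma\mathcal N-\sigma^2/2\big),
\end{equation}
and the $p$-th moment converges to $(1-\kappa)^{-p(p-1)/4}$ for every $p>0$. The same conclusions hold for the surface area of $\widetilde GT_d\subset\R^{d+1}$.
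\end{theorem}

\begin{proof}
By continuity for each fixed $d$, we may assume that the $T_d$ are polytopes. Let $m_0=\lceil d^{1/4}\rceil$. Then $\Prob(\tau>m_0)\to0$, and $\sum_{m>m_0}\bar s_m\to-\log(1-\kappa)$. Proposition \ref{ODE} and \eqref{varxi} imply that
\[
\sum_{m>m_0}\E[(\xi_m-1)^2\mid\cG_m]\longrightarrow\sigma^2\qquad\text{in probability}.
\]
By Lemma \ref{Lip}, $\sum_{m>m_0}\E|\xi_m-1|^q\to0$ for $q=3,4$. The martingale central limit theorem \cite[Corollary 3.1]{HH} shows that $\sum_{m>m_0}(\xi_m-1)$ converges in distribution to $\sigma\mathcal N$. The bound for $q=4$ gives $\sum_{m>m_0}(\xi_m-1)^2\to\sigma^2$ in probability. The bound for $q=3$ controls the remainder in Taylor's formula, so that
\[
\log M_{m_0}=\sum_{m>m_0}\log\xi_m\xrightarrow{\ \mathcal D\ }\sigma\mathcal N-\sigma^2/2 .
\]
By Proposition \ref{Last}, $\|M_0-M_{m_0}\|_2^2\le Cd^{-1/8}$, and \eqref{limit} follows. Theorem \ref{Mom} provides uniform integrability of all powers.

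For the surface area, convergence in distribution follows from the first estimate of Proposition \ref{Last}. Its normalized moments are bounded, because $\|\bar\varphi\|_p\le\|\V\|_p$ for $p\ge1$ by Jensen's inequality and rotation invariance.
\end{proof}

For symmetric bodies, $\kappa$ can be found without computation.

\begin{corollary}\label{Sym}
Assume that $d/N\to\kappa<1$. Let $T_d$ be an $N$-dimensional convex body in $\R^N$ whose symmetry group acts irreducibly, such as a cube, a cross-polytope or a regular simplex. Then the conclusions of Theorem \ref{Main} hold with this $\kappa$. In particular, they hold for the convex hull of $N+1$ independent standard Gaussian points in $\R^d$. Moreover, if $E$ is a uniformly random $d$-dimensional subspace, then the orthogonal projection $T_d|E$ satisfies
\[
\frac{\Vol_d(T_d|E)}{\E\Vol_d(T_d|E)}\longrightarrow1\qquad\text{in }L^2 .
\]
\end{corollary}

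\begin{proof}
The symmetric matrix $Q(T_d,d)$ commutes with the symmetries and has trace $d$. Hence it equals $(d/N)I$, and $\kappa(T_d,d)=d/N$. The hull of $N+1$ Gaussian points is a translate of a Gaussian image of a regular simplex.

If $E$ is the row space of $G$, then $\V=\det(GG^\top)^{1/2}\Vol_d(T_d|E)$, and the two factors are independent. The first is proportional to the volume of the Gaussian image of a ball. By Theorem \ref{Main}, its normalized second moment has the same limit as that of $\V$. The normalized second moment of $\Vol_d(T_d|E)$ therefore tends to one.
\end{proof}

\subsection{Brownian convex hulls}
Let
\[
T^N=\conv\{0,e_1,e_1+e_2,\dots,e_1+\dots+e_N\}\subset\R^N .
\]
Then $GT^N$ is the convex hull of a Gaussian random walk with $N$ steps. The following computation refines the passage to a Dirichlet integral in \cite{CSS}. The external angles involved go back to \cite{GV}.

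\begin{lemma}\label{Kappa}
The limit $\kappa_d=\lim_{N\to\infty}\kappa(T^N,d)$ exists, and
\[
\lim_{d\to\infty}\kappa_d=2-\frac{16}{3\pi}.
\]
\end{lemma}

\begin{proof}
A $d$-face $\Phi$ of $T^N$ is given by times $0\le i_0<\dots<i_d\le N$. They cut the $N$ steps into blocks of lengths $\ell_0,\dots,\ell_{d+1}$. The space $L_\Phi$ is spanned by the indicators of the $d$ inner blocks, and $\Vol_d(\Phi)=(\ell_1\cdots\ell_d)^{1/2}/d!$.

A standard Gaussian vector in $L_\Phi^\perp$ is the increment sequence of a walk, followed by $d$ bridges and another walk, all independent. It lies in $N(\Phi)$ when the resulting path is maximal at the times $i_j$. By Sparre Andersen's formulas, see \cite{VZ},
\[
\gamma(\Phi)=\frac{p(\ell_0)p(\ell_{d+1})}{\ell_1\cdots\ell_d},\qquad p(\ell)=4^{-\ell}\binom{2\ell}{\ell}\sim(\pi\ell)^{-1/2}.
\]
By convergence of Riemann sums, under the weights in \eqref{Qfaces} the vector $(\ell_j/N)_j$ converges in law to the Dirichlet distribution with $n=d+2$ parameters equal to $\frac12$. Let $I_0,\dots,I_{d+1}$ be the corresponding partition of $[0,1]$. For an interval $I$, let $P_I$ be the projection of $L^2[0,1]$ onto the span of $\mathbf 1_I$, so that $\tr(P_IP_{I'})=|I\cap I'|^2/(|I||I'|)$. Bounded convergence gives
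\[
\kappa_d=d^{-1}\tr Q_d^2,\qquad Q_d=\sum_{j=1}^d\E P_{I_j}.
\]

Let $I$ be chosen uniformly among all $n$ intervals, and put $Q=n\,\E P_I$. Then $Q_d\preceq Q$, the operator norm of $Q$ is at most one, and $\tr(Q-Q_d)=2$. Thus $|\tr Q^2-\tr Q_d^2|\le4$.

The length $x$ of $I$ has law $\mathrm{Beta}(\frac12,\frac{n-1}2)$. Its left endpoint is $(1-x)y$, where $y$ is independent of $x$ and its law is the uniform mixture of $\mathrm{Beta}(\frac j2,\frac{n-1-j}2)$, $0\le j\le n-1$. The two extreme terms are point masses. Fix $t\in(0,1)$. By Stirling's formula, for $j=nt+w\sqrt n$ the $j$-th density at $t$ equals
\[
(1+o(1))\sqrt{\frac n{4\pi t(1-t)}}\exp\Big(-\frac{w^2}{4t(1-t)}\Big),
\]
uniformly for bounded $w$. Summing over $j$, we see that the density of $y$ has lower limit at least one at every $t$. By Scheff\'e's argument, $y$ converges to the uniform law in total variation.

Define $\widetilde I$ and $\widetilde Q$ as $I$ and $Q$, but with $y$ uniform. Then $Q-\widetilde Q$ has trace norm $o(n)$. The kernel of $\widetilde Q$ is non-negative and symmetric, with row integrals
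\[
n\,\Prob(t\in\widetilde I)\le n\,\E\min\Big(1,\frac x{1-x}\Big)\le2 .
\]
So $\widetilde Q$ has operator norm at most $2$, and $\tr Q^2=\tr\widetilde Q^2+o(n)$.

Take two independent copies of $\widetilde I$, and condition on their lengths, which we call $a\le b$. The difference of their left endpoints has density $1+O(b)$ on $[-b,b]$ when $b\le\frac14$. Since $\int|[0,a]\cap[t,t+b]|^2\,dt=a^2b-a^3/3$, we get
\[
\tr\widetilde Q^2=n^2\,\E\Big[a-\frac{a^2}{3b}+O(b^2)\Big].
\]
The variables $nx$ converge in law to $\chi_1^2$ and are bounded in $L^2$. Hence $\kappa_d\to\E[a-a^2/(3b)]$, where now $a\le b$ are the ordered values of two independent $\chi_1^2$ variables. In polar coordinates this expectation is
\[
\frac8\pi\int_0^{\pi/4}\Big(\sin^2\theta-\frac{\sin^4\theta}{3\cos^2\theta}\Big)d\theta
=\frac8\pi\Big(\frac\pi8-\frac14-\frac13\Big(\frac54-\frac{3\pi}8\Big)\Big)=2-\frac{16}{3\pi}.\qedhere
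\]
\end{proof}

\begin{theorem}\label{BM}
Let $K_d$ be the convex hull of a standard Brownian motion in $\R^d$ run up to time one, and let
\[
\sigma^2=\frac12\log\frac{3\pi}{16-3\pi}\approx0.180 .
\]
Then
\[
\Big(\frac2\pi\Big)^{d/2}\Gamma\Big(1+\frac d2\Big)^2\Vol_d(K_d)\xrightarrow[d\to\infty]{\mathcal D}\exp\big(\sigma\mathcal N-\sigma^2/2\big),
\]
and, for every $p>0$,
\[
\lim_{d\to\infty}\frac{\E[\Vol_d(K_d)^p]}{(\E\Vol_d(K_d))^p}=\Big(\frac{3\pi}{16-3\pi}\Big)^{p(p-1)/4}.
\]
The surface area of $K_d$, divided by its mean, has the same limit law and the same limit moments.
\end{theorem}

\begin{proof}
Fix $d$ and sample the Brownian path at the times $i/N$, $0\le i\le N$. The hull of the sample has the law of $N^{-1/2}GT^N$. It is contained in $K_d$ and converges to $K_d$ almost surely in the Hausdorff distance. The maximum of the norm of the path has all moments, so the volumes converge in every $L^p$. The same applies to the surface area in $\R^{d+1}$.

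Choose $N=N(d)$ so large that both approximations, normalized by their means, are accurate to within $1/d$ in $L^d$, and that $|\kappa(T^N,d)-\kappa_d|\le1/d$. By Lemma \ref{Kappa}, Theorem \ref{Main} applies to the bodies $T^{N(d)}$ with $1-\kappa=(16-3\pi)/(3\pi)$. The normalizing constant is Eldan's formula for the mean.
\end{proof}

\begin{remark}
Theorem \ref{Main} does not cover sequences with $\kappa(T_d,d)\to1$. For these we have only the general bound in Theorem \ref{Mom}.
\end{remark}

\end{document}
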